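\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\dist}{dist}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fR}{\mathfrak R}
\newcommand{\eps}{\varepsilon}

\title[Sharp Minimax Design in the Shuffle Model]{Sharp Minimax Channel Design in the Single-Message Shuffle Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the minimax squared error of single-message shuffle protocols,
with its leading constant, for frequency estimation and for real and vector
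summation. Privacy is $(\eps,\delta)$-differential privacy on all
neighboring datasets, and the optimization is over all channels and all
estimators. The results hold at every fixed $\eps$ as $\delta\to0$, and also
for $\eps\to0$, under explicit growth conditions. For frequency estimation,
randomized response is optimal on alphabets of size
$o(n\eps/\log(1/\delta))$. At fixed $\eps$ it loses an unbounded factor just
beyond this range. For summation over a convex body in $\R^m$, the risk is
asymptotic to an explicit constant times
$n^{m/(m+2)}\log^{2/(m+2)}(1/\delta)$. Earlier lower bounds matched only the
power of $n$. An optimal channel mixes a variable-bandwidth kernel with a
nonuniform privacy blanket. Both lower bounds come from one finite-sample
inequality, which converts shuffle privacy into an entropy constraint on
three rows of an arbitrary channel.
\end{abstract}
\maketitle

\section{Introduction}

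In a single-message shuffle protocol, each of $n$ users independently passes
one input through a common channel $W:\cX\to\cP(\cY)$. The analyst receives
the $n$ messages in uniformly random order. We call $W$ \emph{private} if,
for any two datasets that differ in one entry, the laws $P,P'$ of the
shuffled messages satisfy $P(E)\le e^\eps P'(E)+\delta$ for all events $E$.
The channel and its output space may depend on $n,\eps,\delta$.
Put $\eta=e^\eps$ and $L=\log(1/\delta)$. We fix $\bar\eps<\infty$ and take
all limits along sequences with
\begin{equation}\label{eq:regime}
0<\eps\le\bar\eps,\qquad
\frac{L}{\log(2+1/\eps)}\to\infty,\qquad
\frac{n\eps^2}{L}\to\infty.
\end{equation}
The middle condition says that $\delta$ vanishes faster than every power of
$\min\{\eps,1/2\}$. The last describes the range in which shuffling permits
a large local privacy parameter. The usual choice of a fixed $\eps$ and
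$\delta=n^{-c}$ satisfies \eqref{eq:regime}.

For a set $K$ in a Euclidean space, the minimax risk of summation is
\[
\fR(K)=\inf_{W\text{ private}}\ \inf_{\widehat S}\ \sup_{x\in K^n}
\E\Bigl\|\widehat S-\sum_{l=1}^nx_l\Bigr\|^2,
\]
where $\widehat S$ is any function of the shuffled messages. Frequency
estimation on $[d]$ is the case $K=\{e_1,\ldots,e_d\}$, and we then write
$\fR_d$. Randomized response is the channel
$W^t(j\mid i)=(1-t)/d+t\one_{\{i=j\}}$, $0\le t\le1$. All constants are built
from the function
\[
\phi(u)=2-e^u-e^{-\eta u},\qquad u\ge0,
\]
whose maximum is $I(\eps)=2-(1+e^{-\eps})e^{\eps/(1+e^\eps)}$.

\begin{theorem}[Frequency estimation; Theorem A]\label{thm:A}
Assume \eqref{eq:regime}, $d=d_n\ge3$, and $dL=o(n\eps)$. Define $\lambda$
and $t\in(0,1)$ by
\begin{equation}\label{eq:t}
\lambda=L/I(\eps),\qquad n(1-t)=d\lambda t^2.
\end{equation}
Then
\[
\fR_d=(1+o(1))\,(1+t)(d-1)\lambda,
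\]
and randomized response with its unbiased estimator attains this value.

If instead $\eps$ is fixed, $dL/n\to\infty$, and $dL/n\le L^{1/3}$, then the
risk of every private randomized-response channel, with any estimator,
exceeds $\fR_d$ by a factor tending to infinity.
\end{theorem}

For continuous inputs, call a nonempty compact set $K\subset\R^m$
\emph{regular} if it is the closure of its interior and its boundary has
measure zero. Convex bodies are regular. Define a privacy constant and a
shape constant by
\begin{align}
\Lambda_m(\eps)&=\max\Bigl\{\int_{\R^m}\phi(u(z))\,dz:\ u\ge0,\
\int\|z\|^2u\le\int u<\infty\Bigr\},\label{eq:Lambda}\\
G(K)&=\inf_w\ \sup_{x\in K}\Bigl[w(x)+\int_K\|y-x\|^2w(y)^{-m/2}\,dy\Bigr],
\label{eq:G}
\end{align}
where $w$ ranges over nonnegative Borel functions on $K$.

\begin{theorem}[Summation; Theorem B]\label{thm:B}
Fix a regular set $K\subset\R^m$. Under \eqref{eq:regime},
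\[
\fR(K)=(1+o(1))\,G(K)\,n^{m/(m+2)}
\Bigl(\frac{\log(1/\delta)}{\Lambda_m(\eps)}\Bigr)^{2/(m+2)}.
\]
The value is attained with an unbiased linear estimator.
\end{theorem}

\begin{proof}[Proofs]
Theorem~\ref{thm:A} combines Theorems~\ref{thm:risk} and~\ref{thm:failure}.
The two halves of Theorem~\ref{thm:B} are Proposition~\ref{prop:sum-upper}
and Theorem~\ref{thm:sum-lower}.
\end{proof}

\subsection{The constants and their consequences}
On $(0,\bar\eps]$, both $I(\eps)$ and $\Lambda_m(\eps)$ are of order
$\eps^2$. Theorem~\ref{thm:B} therefore gives the joint rate
$n^{m/(m+2)}(L/\eps^2)^{2/(m+2)}$. The maximizer in \eqref{eq:Lambda} is the
optimal noise kernel. It is identified in Lemma~\ref{lem:kernel} and tends
to the Epanechnikov kernel as $\eps\to0$. For real summation with
$\eps\to0$, Appendix~\ref{app:constants} gives
\begin{equation}\label{eq:real}
\fR([0,1])\sim c_0\,\frac{n^{1/3}\log^{2/3}(1/\delta)}{\eps^{4/3}},
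\qquad c_0\approx0.733.
\end{equation}

For frequency estimation at fixed $\eps$, we have $t\to1$ and
$\fR_d\sim2(d-1)L/I(\eps)$. When $\eps\to0$, we have $\lambda\sim4L/\eps^2$.
Then $(d-1)\lambda$ is the leading risk of the central Gaussian mechanism
projected onto the known total. Relative to that mechanism, the price of one
shuffled message is exactly $1+t$, which falls from two to one as $d$ passes
the scale $n\eps^2/L$. Theorem~\ref{thm:risk} also gives the sharp risk for
estimating a distribution from i.i.d.\ inputs.

\subsection{Relation to earlier work}
Our starting point is the paper of Shvets \cite{shvets-critical}. It finds
the largest information trace of a categorical channel under a pairwise
R\'enyi budget of order at most two, and derives sharp risks for fixed $d$.
It also points out that such a budget gives no privacy guarantee for
arbitrary neighboring shuffled datasets. We solve the design problem under
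that guarantee itself and let $d$ grow. The binding constraint involves three
rows: the two inputs being compared and a third input held by everyone else.
Posterior coordinates, the role of the trace, and the prior in
Appendix~\ref{app:van-trees} are taken from \cite{shvets-critical}.

The shuffle model and amplification by shuffling were developed in
\cite{cheu,erlingsson,bbgn,fmt}. Balle, Bell, Gasc\'on, and Nissim
\cite[Theorems~4.1--4.2]{bbgn} prove an upper bound of the order
\eqref{eq:real} and a lower bound $\Omega(n^{1/3})$. Asi et al.\ \cite{asi}
obtain $O_\delta(mn^{m/(m+2)}\eps^{-4/(m+2)})$ and $\Omega(mn^{m/(m+2)})$ for
the unit ball. These lower bounds do not grow with $1/\eps$ or
$\log(1/\delta)$. As far as we know, the dependence on the privacy parameters
was open even up to constant factors. Unlike \cite{asi}, we keep $m$ fixed.

For frequency estimation, Ghazi et al.\ \cite{ggkpv} determine the
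single-message $\ell_\infty$ error up to polylogarithmic factors. For binary
counting, \cite[Appendix~D]{gkmp} proves a lower bound of order $\log n$ when
$\delta=n^{-c}$. Shvets \cite{shvets-binary} characterizes the binary minimax
risk at fixed $(\eps,\delta)$. There randomized response can be strictly
suboptimal, but it is optimal to leading order as $\delta\to0$. We do not
revisit $d=2$.

Takagi and Liew \cite{takagi-liew} obtain a sharp constant for vector means
at the opposite end of the privacy range, where $n\eps^2/L$ is small. They
consider unbiased estimators, zero-out adjacency, and a fixed channel from a
regularity class. Their mechanism, like ours, mixes a kernel with an
input-independent blanket.

Several tools are borrowed. Lemma~\ref{lem:blanket} is a Chernoff form of the
blanket bound \cite[Lemma~5.3]{bbgn}, and Lemma~\ref{lem:one-message} is a
minimax form of the posterior-mean reduction \cite[Lemma~4.1]{bbgn}. Constant
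backgrounds are the usual source of privacy lower bounds \cite{su}.
Exponential tilting is classical, and H\"older's inequality is a standard
link between moments and privacy guarantees \cite{mironov}. The splitting of
Theorem~\ref{thm:B} into a local constant and a shape functional resembles
Zador's quantization theorem \cite{zador}. The new steps are the converse in
Theorem~\ref{thm:converse} and the tests that make it sharp for every
channel.

\subsection{Sampling and privacy scope}
Datasets are deterministic unless stated otherwise, and adjacency is
replacement of one entry. All users apply the same channel with private
randomness. The lower bounds assume no local privacy, symmetry, or regularity
of the channel, and no unbiasedness of the estimator. The optimal channels
nevertheless have likelihood ratios of order at most $n\eps^2/L$ for
summation, and finite likelihood ratios for frequency estimation.

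\section{Shuffle privacy as a one-message constraint}\label{sec:privacy}

Write $W_x$ for the row of input $x$ and $\E_x$ for expectation under it.
Implicit constants may depend on $\bar\eps$, on $K$, and on auxiliary
parameters declared fixed. Put
\[
h(g)=g\log g-g+1,\qquad \psi(y)=e^y-1-y.
\]
We have $\phi(0)=0$, $\phi'(0)=\eta-1$, and $\phi''\le-1$ on $[0,\infty)$.
The maximum of $\phi$ is at $u_*=\eps/(1+\eta)$, and $I(\eps)\sim\eps^2/4$ as
$\eps\to0$. Direct calculation gives
\begin{equation}\label{eq:identities}
\begin{gathered}
e^u-\eta e^{-\eta u}=-\phi'(u),\qquad
h(e^u)+h(e^{-\eta u})=\phi(u)-u\phi'(u),\\
\psi(u)+\psi(-\eta u)=(\eta-1)u-\phi(u).
\end{gathered}
\end{equation}

\subsection{A converse for arbitrary channels}
The next theorem says that a function of one message which separates two
inputs by more than the factor $\eta$ must have large entropy cost under
\emph{every} row.

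\begin{theorem}[Three-row converse; Theorem C]\label{thm:converse}
Let $W$ be private, let $x,x',k$ be inputs, and let $A\ge1$. Suppose
$g:\cY\to[0,A]$ satisfies $\Delta:=\E_xg-\eta\E_{x'}g>0$ and $\E_kg>0$. Then
for every $\beta\in(0,1]$,
\begin{equation}\label{eq:converse}
L\le\Bigl(1+\frac1\beta\Bigr)\log\frac A\Delta
+(1+\beta)A^\beta\,\frac{n\,\E_kh(g)}{(\E_kg)^{1+\beta}}.
\end{equation}
\end{theorem}
\begin{proof}
Let $P,P'$ be the shuffled laws on $(x,k,\ldots,k)$ and $(x',k,\ldots,k)$.
The positive part $\Xi$ of the signed measure $P-\eta P'$ has mass at most
$\delta$, and $\Xi\le P$. The statistic $Z=\prod_lg(Y_l)$ is unchanged by
shuffling. With $p=1+\beta$ and $\bar g=\E_kg$, H\"older's inequality gives
\[
\Delta\,\bar g^{\,n-1}=\int Z\,d(P-\eta P')\le\int Z\,d\Xi
\le\delta^{\beta/p}\Bigl(\int Z^p\,dP\Bigr)^{1/p}
\le\delta^{\beta/p}A\,(\E_kg^p)^{(n-1)/p}.
\]
Taking logarithms,
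\[
L\le\frac p\beta\log\frac A\Delta+\frac{n-1}\beta\log\frac{\E_kg^p}{\bar g^p}.
\]
On $[0,A]$ we have $g^p-1-p(g-1)\le p\beta A^\beta h(g)$. Indeed, both sides
vanish together with their first derivatives at $g=1$, and the second
derivatives satisfy $p\beta g^{\beta-1}\le p\beta A^\beta/g$. Since
$\bar g^p\ge1+p(\bar g-1)$,
\[
\log\frac{\E_kg^p}{\bar g^p}\le\frac{\E_kg^p-\bar g^p}{\bar g^p}
\le\frac{p\beta A^\beta\,\E_kh(g)}{\bar g^p}.\qedhere
\]
\end{proof}

\begin{corollary}[Cost of a separating test]\label{cor:test}
Assume \eqref{eq:regime} and fix $A\ge1$ and $c>0$. Uniformly over private
channels, inputs $x,x',k$, and functions $g:\cY\to[0,A]$,
\[
\E_xg-\eta\E_{x'}g\ge c\eps\quad\Longrightarrow\quad
n\,\E_kh(g)\ge(1-o(1))L.
\]
\end{corollary}
\begin{proof}
We may assume $\E_kh(g)\le L/n$, which tends to zero. Jensen's inequality
gives $h(\E_kg)\le L/n$, so $\E_kg\to1$. Take
$\beta=(\log(2+1/\eps)/L)^{1/2}\to0$. The first term in \eqref{eq:converse}
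is then $o(L)$, and the coefficient of $n\E_kh(g)$ tends to one.
\end{proof}

\subsection{A matching guarantee for all neighboring datasets}

\begin{lemma}[Blanket bound]\label{lem:blanket}
Suppose $W_x=b+t\nu_x$, where $b$ is a measure of mass $1-t$ and each
$\nu_x\ll b$ is a probability measure. For $s>0$ put $u_x=st\,d\nu_x/db$ and
\[
J(s)=(\eta-1)s-\sup_{x,x'}\int\bigl[\psi(u_x)+\psi(-\eta u_{x'})\bigr]\,db.
\]
Then $W$ is private whenever
$\delta\ge(ns)^{-1}\exp\{-ne^{-(\eta-1)s}J(s)\}$. In particular, under
\eqref{eq:regime}, $W$ is private for large $n$ if $s\asymp L/(n\eps)$ and
$\liminf nJ(s)/L>1$.
\end{lemma}
\begin{proof}
Fix neighboring datasets whose differing entries are $x$ and $x'$. Let each
other user send a new symbol $\bot$ whenever it would have drawn from its
component $\nu$. Given the number of these symbols, their senders form a
uniform subset of the other users, independent of the remaining messages.
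The real output is therefore recovered by a randomization that does not
depend on the differing entry.

Let $\bar b=b+t\delta_\bot$. With entry $x$, the modified shuffled output has
density $n^{-1}\sum_l(1+u_x(Y_l)/s)\one_{\{Y_l\ne\bot\}}$ relative to
$\bar b^{\otimes n}$. Put $\omega=(\eta-1)s$, and let
$F=u_x-\eta u_{x'}-\omega$ on $\cY$ and $F(\bot)=0$. Then
\[
\sup_E\{P(E)-\eta P'(E)\}
\le\frac1{ns}\,\E_{\bar b^{\otimes n}}\Bigl(\sum_lF(Y_l)\Bigr)_+
\le\frac1{ns}\bigl(\E_{\bar b}e^F\bigr)^n.
\]
For $y,y'\ge0$ we have $e^{y-y'}\le e^y+e^{-y'}-1$. Also $\int u_x\,db=st$.
Hence
\[
\E_{\bar b}e^F\le t+e^{-\omega}\bigl[(1-t)-\omega t+\omega-J(s)\bigr]
\le1-e^{-\omega}J(s),
\]
where the last step uses $e^{-\omega}(1+\omega)\le1$. This proves the first
assertion. For the second, $\omega=O(L/n)\to0$ and $ns\to\infty$.
\end{proof}

A special case will be used twice. If every $\nu_x$ is $b$ conditioned on a
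set of $b$-measure $q$, then with $u=st/q$, \eqref{eq:identities} gives
\begin{equation}\label{eq:flat}
J(s)=q\bigl[(\eta-1)u/t-\psi(u)-\psi(-\eta u)\bigr]\ge q\phi(u).
\end{equation}

\section{The exact frontier for categorical channels}\label{sec:frontier}

For a channel on $[d]$, let $\bar W=d^{-1}\sum_iW_i$ and let
$p_i=d^{-1}dW_i/d\bar W$ be the posterior under a uniform input. Define
$\tau\in[0,1]$ and $B$ by
\begin{equation}\label{eq:tau}
\int\|p-\one/d\|^2\,d\bar W=\Bigl(1-\frac1d\Bigr)\tau^2,\qquad
B=\int(1-\|p\|^2)\,d\bar W=\Bigl(1-\frac1d\Bigr)(1-\tau^2).
\end{equation}
The information trace of \cite{shvets-critical} is $d(d-1)\tau^2$. For
randomized response, $\tau$ is the parameter of the channel.

In this section we assume \eqref{eq:regime}, $d\ge3$, and $dL=o(n\eps)$, and
$\lambda,t$ are given by \eqref{eq:t}. Passing to subsequences, it suffices
to treat two cases: $t\to1$ (Case~1), and $t\to t_0<1$ (Case~2). In Case~2
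the quantity $(1-t)/t^2=d\lambda/n$ is bounded below and is $o(1/\eps)$,
while $\lambda/n\to0$. Therefore
\begin{equation}\label{eq:case2}
d\to\infty,\qquad\eps\to0,\qquad t^2/\eps\to\infty\qquad\text{in Case 2}.
\end{equation}

\subsection{Calibrating randomized response}

\begin{proposition}[Achievability]\label{prop:rr}
Fix $\gamma>0$ and define $t'\in(0,1)$ by $n(1-t')=(1+\gamma)d\lambda t'^2$.
Then $t/\sqrt{1+\gamma}\le t'\le t$, and $W^{t'}$ is private for large $n$.
Its unbiased count estimator has risk $(1+\gamma)(1+t')(d-1)\lambda$ on every
dataset.
\end{proposition}
\begin{proof}
The bounds on $t'$ follow by comparing the two defining equations. Apply
\eqref{eq:flat} with $q=(1-t')/d=(1+\gamma)\lambda t'^2/n$.
In Case~1, $t'\to1$, and $u=u_*$ gives $nJ\ge nqI=(1+\gamma+o(1))L$.
In Case~2, take $u=\eps/(2t')$, which tends to zero by \eqref{eq:case2}. Then
\[
nJ=(1+o(1))\,nq\Bigl[\frac{\eps^2}{2t'^2}-\frac{\eps^2}{4t'^2}\Bigr]
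=(1+\gamma+o(1))L.
\]
In both cases $s=uq/t'\asymp L/(n\eps)$, so Lemma~\ref{lem:blanket} applies.

The estimator is $\widehat N=\sum_l(e_{Y_l}-q\one)/t'$. Each $e_{Y_l}$ has
total variance $(1-1/d)(1-t'^2)$. The risk is thus
$n(1-1/d)(1-t'^2)/t'^2$, which equals the stated value.
\end{proof}

\subsection{The global trace bound}

\begin{theorem}[The shuffle frontier; Theorem D]\label{thm:frontier}
Uniformly over all private channels,
\[
\tau\le(1+o(1))\,t\qquad\text{and}\qquad1-\tau^2\ge(1-o(1))(1-t^2).
\]
\end{theorem}
\begin{proof}
\emph{Case 1.} The first inequality is trivial. By \eqref{eq:t} and
\eqref{eq:tau}, the second is equivalent to
$B\ge(1-o(1))\,2(d-1)\lambda/n$. We may assume $B\le2d\lambda/n\to0$.

Fix $\gamma\in(0,1/2)$ and consider the disjoint sets
$S_i=\{p_i>1-\gamma\}$. On $S_i$,
\[
1-\|p\|^2\ge2p_i(1-p_i)\ge2(1-\gamma)(1-p_i).
\]
Integrating and summing over $i$ gives
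\begin{equation}\label{eq:flips}
B\ge\frac{2(1-\gamma)}d\sum_k\sum_{i\ne k}W_k(S_i).
\end{equation}
Outside all the $S_i$ we have $1-\|p\|^2\ge1-\max_ip_i\ge\gamma$. Hence
$d^{-1}\sum_iW_i(S_i^c)\le B/\gamma+B$. By Markov's inequality there is a
sequence $\zeta\to0$ such that $\Gamma=\{i:W_i(S_i^c)\le\zeta\}$ has at least
$(1-\zeta)d$ elements. For each $k$, the set $\Gamma\setminus\{k\}$ then has
at least $(1-2\zeta)(d-1)$ elements, and so at least two for large $n$.

Put $u=(1+\gamma)u_*$. For distinct $i,j\in\Gamma$, let $g$ equal $e^u$ on
$S_i$, $e^{-\eta u}$ on $S_j$, and $1$ elsewhere. By \eqref{eq:identities}
and $\phi''\le-1$,
\[
\E_ig-\eta\E_jg\ge-\phi'(u)-O(\zeta\eps)\ge\gamma u_*-o(\eps).
\]
Corollary~\ref{cor:test} gives, for every $k$,
\[
n\bigl[W_k(S_i)h(e^u)+W_k(S_j)h(e^{-\eta u})\bigr]\ge(1-o(1))L.
\]
Moreover $h(e^u)+h(e^{-\eta u})=\phi(u)-u\phi'(u)\le(1+C\gamma)I(\eps)$, with
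$C$ depending only on $\bar\eps$. Averaging over ordered pairs of distinct
elements of $\Gamma\setminus\{k\}$ yields
\[
\sum_{i\ne k}W_k(S_i)\ge(1-o(1))\frac{(d-1)\lambda}{(1+C\gamma)n}.
\]
Insert this in \eqref{eq:flips} and let $\gamma\downarrow0$.

\emph{Case 2.} Here the first inequality implies the second. Suppose that
$\tau\ge(1+\gamma)t$ along a subsequence, for some fixed $\gamma>0$. For each
message define
\[
T=\{k:p_k>d^{-1/2}\},\qquad M=\sum_{k\in T}p_k,\qquad v=\|p-\one/d\|.
\]
Then $|T|\le\sqrt d$ and $v^2\le\|p\|^2\le M^2+d^{-1/2}$, so
$M\ge v-d^{-1/4}$. For a triple $(i,j,k)$ put
$\xi=(p_i-p_j)\one_{\{k\notin T\}}$. This test discards messages that the
background input $k$ explains well. Set
\[
D=\E_i\xi-\E_j\xi=d\int\xi^2\,d\bar W,\qquad
V=\frac d{1-t}\,\E_k\xi^2=\frac{d^2}{1-t}\int p_k\xi^2\,d\bar W.
\]
Let a bar over $D$ or $V$ denote the average over all $d^3$ triples. The
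average of $(p_i-p_j)^2$ is $2v^2/d$, so
\begin{align*}
\bar D&=2\int v^2\Bigl(1-\frac{|T|}d\Bigr)d\bar W\ge(2-o(1))\tau^2,\\
\bar V&=\frac2{1-t}\int v^2(1-M)\,d\bar W
\le2\tau^2\,\frac{1-\tau+o(1)}{1-t}\le(2+o(1))\tau^2.
\end{align*}
The second line uses $\int v^3\,d\bar W\ge(\int v^2\,d\bar W)^{3/2}$.
Some triple therefore has $2D-V\ge(2-o(1))\tau^2$. For this triple,
\[
D\ge(1-o(1))\tau^2,\qquad D^2\ge V(2D-V)\ge(2-o(1))\tau^2V.
\]
Take $g=1+s\xi$ with $s=(1+\gamma/2)\eps/D$. By \eqref{eq:case2}, $s\to0$,
and $|\xi|\le1$. Thus
$\E_ig-\eta\E_jg=sD-(\eta-1)\E_jg=(\gamma/2+o(1))\eps$. On the other hand,
\[
n\E_kh(g)=(1+o(1))\frac{ns^2(1-t)V}{2d}
\le(1+o(1))\Bigl(1+\frac\gamma2\Bigr)^2\frac{\eps^2n(1-t)}{4d\tau^2}
\le(1+o(1))\Bigl(\frac{1+\gamma/2}{1+\gamma}\Bigr)^2L,
\]
by \eqref{eq:t} and $\lambda\sim4L/\eps^2$. This contradicts
Corollary~\ref{cor:test}.
\end{proof}

\subsection{Minimax risk among all estimators}

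\begin{theorem}[Both sampling models]\label{thm:risk}
We have $\fR_d=(1+o(1))(1+t)(d-1)\lambda$. If the inputs are instead i.i.d.\
from an unknown distribution $\theta$ on $[d]$, the minimax value of
$\E\|\widehat\theta-\theta\|^2$ over private channels and all estimators is
$(1+o(1))(d-1)/(dnt^2)$. Randomized response attains both values.
\end{theorem}
\begin{proof}
For the upper bounds, let $\gamma\to0$ slowly in Proposition~\ref{prop:rr}.
In the i.i.d.\ model, $\widehat N/n$ has risk at most $(1-1/d)/(nt'^2)$.

For the lower bounds, \eqref{eq:t} gives $t^{-2}\le4+2d\lambda/n$. Hence
\[
\frac d{nt^2}\le\frac{4d}n+\frac{2d^2\lambda}{n^2}\to0,
\]
because $d^2\lambda/n^2\asymp L^{-1}(dL/(n\eps))^2$. Apply
Lemma~\ref{lem:van-trees} with $r\to0$ so slowly that $d/r^2=o(nt^2)$. By
Theorem~\ref{thm:frontier}, the quantity $\Pi$ in that lemma is at most
$(1+o(1))n(1-1/d)t^2$. This gives the i.i.d.\ bound. It also shows that the
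count risk is at least
\[
(1-o(1))\,n\Bigl(1-\frac1d\Bigr)\Bigl[(1-t^2)+\frac{(1-t^2)^2}{t^2}\Bigr]
=(1-o(1))(1+t)(d-1)\lambda.\qedhere
\]
\end{proof}

\section{Failure of randomized response on larger alphabets}

At fixed $\eps$, Theorem~\ref{thm:risk} covers $d=o(n/L)$. Beyond that scale,
subset selection \cite{ye-barg} is better.

\begin{theorem}[The critical alphabet size; Theorem E]\label{thm:failure}
Fix $\eps$ and assume \eqref{eq:regime}. Suppose $\kappa=dL/n\to\infty$ and
$\kappa\le L^{1/3}$. Then $\fR_d=O(dL)$, whereas every private
randomized-response channel has risk $\Omega(\kappa^{1/3}dL)$ with any
estimator.
\end{theorem}
\begin{proof}
Let $j=\lceil4d\lambda/n\rceil$, so $j=o(d)$. With probability one half, send
a uniform $j$-subset of $[d]$. Otherwise send a uniform $j$-subset containing
the input. Equation~\eqref{eq:flat} applies with $t=1/2$ and $q=j/(2d)$.
At $u=u_*$ it gives $nJ\ge2L$ with $s\asymp L/n$, so the channel is private
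for large $n$. The probability that the message contains the input exceeds
the probability that it contains any given other symbol by
$(d-j)/(2d-2)\ge1/4$. The resulting unbiased estimator has risk at most
$16nj=O(dL)$.

Next put $t=\kappa^{-2/3}$ and suppose $W^t$ is private. In
Theorem~\ref{thm:converse} take $(x,x',k)=(1,2,3)$ and
\[
g=1+(2\eta/t)\one_{\{y=1\}},\qquad A=1+2\eta/t,\qquad\beta=1/\log A.
\]
Since $dt\to\infty$, we have $\Delta\ge1$ for large $n$. Also $\E_kg\ge1$ and
\[
n\E_kh(g)\le(n/d)A\log A=O(L\kappa^{-1/3}\log\kappa).
\]
The right side of \eqref{eq:converse} is then
$O(\log^2\kappa)+o(L)=o(L)$, a contradiction.

Randomized response with a smaller parameter is a postprocessing of
randomized response with a larger one. Every private randomized-response
channel therefore has $\tau<\kappa^{-2/3}$. In Lemma~\ref{lem:van-trees} with
$r=1$, we get $B\ge1/2$ and $\Pi=O(n\kappa^{-4/3})$, since
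$d/n=\kappa/L\le\kappa^{-2}$. The risk is thus
$\Omega(n\kappa^{4/3})=\Omega(\kappa^{1/3}dL)$.
\end{proof}

\section{The exact constant for summation}\label{sec:sum}

Fix a regular set $K\subset\R^m$ and assume \eqref{eq:regime}. Write
$\Lambda=\Lambda_m(\eps)$, $G=G(K)$, and
\begin{equation}\label{eq:a}
a=\Bigl(\frac L{n\Lambda}\Bigr)^{2/(m+2)}.
\end{equation}
Theorem~\ref{thm:B} asserts that $\fR(K)\sim Gna$. The two terms in
\eqref{eq:G} have the following meaning. An input $y$ is reported with local
variance $aw(y)$. To hide it, every other user must send messages near $y$
with density $aw(y)^{-m/2}$. Those messages cost a user with input $x$ the
squared distance $\|y-x\|^2$.

\subsection{The kernel and the variance profile}

\begin{lemma}[Optimal kernel]\label{lem:kernel}
There is a unique $\mu>0$ for which the function $u:\R^m\to[0,\infty)$
defined by
\begin{equation}\label{eq:kernel}
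\phi'(u(z))=\min\{\mu(\|z\|^2-1),\ \eta-1\}
\end{equation}
satisfies $\int(\|z\|^2-1)u=0$. This function attains the maximum in
\eqref{eq:Lambda}. It is supported on the ball of radius
$\varrho=(1+(\eta-1)/\mu)^{1/2}$. With $\chi=h(e^u)+h(e^{-\eta u})$,
\begin{equation}\label{eq:parabola}
e^{u(z)}-\eta e^{-\eta u(z)}=\mu\bigl(1-\min\{\|z\|^2,\varrho^2\}\bigr),
\qquad\int\chi=\int\phi(u)=\Lambda.
\end{equation}
The functions $u/\eps$ and $\chi/\eps^2$ extend continuously to
$(\eps,z)\in[0,\bar\eps]\times\R^m$. Also $\varrho=O(1)$,
$\mu\asymp\int u\asymp\eps$, and $\Lambda\asymp\eps^2$.
\end{lemma}
\begin{proof}
Put $U=u/\eps$ and $\mu'=\mu/\eps$. The function $\phi'(\eps U)/\eps$ extends
continuously to $\eps=0$ as $1-2U$. Its derivative in $U\ge0$ is at most
$-1$. Thus \eqref{eq:kernel}, divided by $\eps$, defines $U$ as a continuous
function of $(\eps,\mu',z)\in[0,\bar\eps]\times(0,\infty)\times\R^m$.

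As $\mu'$ increases, $U$ increases on $\|z\|<1$ and does not increase on
$\|z\|>1$. So $\int(\|z\|^2-1)U$ is continuous and strictly decreasing in
$\mu'$. As $\mu'\to0$, $U$ tends everywhere to a positive constant, and the
integral tends to $+\infty$. As $\mu'\to\infty$, $U\to\infty$ on $\|z\|<1$
while the support shrinks to the unit ball, and the integral tends to
$-\infty$. The root $\mu'$ is therefore unique and continuous on
$[0,\bar\eps]$. This gives the continuity assertions and the orders of
$\varrho$, $\mu$, and $\int u$.

For any competitor $\tilde u$ in \eqref{eq:Lambda}, concavity gives
\[
\phi(\tilde u)\le\phi(u)+\mu(\|z\|^2-1)(\tilde u-u).
\]
This holds also where $u=0$, since there $\phi'(0)\le\mu(\|z\|^2-1)$.
Integration proves optimality. Both parts of \eqref{eq:parabola} follow from
\eqref{eq:identities}, because $\int u\phi'(u)=\mu\int(\|z\|^2-1)u=0$.
Finally, $\Lambda/\eps^2=\int\chi/\eps^2$ is continuous and positive on
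$[0,\bar\eps]$; at $\eps=0$ the integrand is $U^2$.
\end{proof}

In particular $a\to0$.

\begin{lemma}[Quadratic profiles suffice]\label{lem:profile}
We have $0<G<\infty$. For every $\gamma>0$ there is a quadratic polynomial
$w$, positive on a compact neighborhood $K'$ of $K$, such that
\[
\max_{x\in K}\Bigl[w(x)+\int_{K'}\|y-x\|^2w(y)^{-m/2}\,dy\Bigr]\le G+\gamma.
\]
\end{lemma}
\begin{proof}
Constant profiles give $G<\infty$. A profile of value $V$ in \eqref{eq:G} is
at most $V$, so $V^{1+m/2}\ge\sup_x\int_K\|y-x\|^2dy$. Thus $G>0$.

Take a profile $w_0$ of value $V\le G+\gamma/3$, and let
$F(x)=\int_K\|y-x\|^2w_0(y)^{-m/2}dy$. Finiteness of $F$ at two distinct
points shows that $w_0^{-m/2}$ is integrable, so $F$ is a quadratic
polynomial. The polynomial $w=V+\gamma/3-F$ is at least $w_0+\gamma/3$ on
$K$. Its value in \eqref{eq:G} is therefore at most $V+\gamma/3$. Take $K'$
to be a sufficiently small neighborhood of $K$.
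\end{proof}

\subsection{An optimal channel}

\begin{proposition}[Achievability]\label{prop:sum-upper}
We have $\fR(K)\le(G+o(1))\,na$.
\end{proposition}
\begin{proof}
Fix $\gamma>0$ and take $w,K'$ from Lemma~\ref{lem:profile}. Put
$\sigma_x=\sqrt{aw(x)}$ and define
\[
b(dy)=(1+2\gamma)\,a\,w(y)^{-m/2}\one_{K'}(y)\,dy,\qquad
\nu_x(dy)=\frac{u((y-x)/\sigma_x)}{\sigma_x^m\int u}\,dy.
\]
Let $t=1-b(\R^m)\to1$ and $W_x=b+t\nu_x$. By Lemma~\ref{lem:kernel}, $\nu_x$
has mean $x$ and total variance $aw(x)$. The estimator
$\widehat S=t^{-1}\sum_l(Y_l-\int y\,db)$ is unbiased. Its risk is at most
\[
nt^{-2}\max_x\E_x\|Y-x\|^2\le t^{-2}(1+2\gamma)(G+\gamma)\,na.
\]

It remains to check privacy. For large $n$ and all $x\in K$, the density of
$b$ on the support of $\nu_x$ is at least $b_x=(1+\gamma)aw(x)^{-m/2}$. By
\eqref{eq:a},
\[
b_x\sigma_x^m=(1+\gamma)\frac L{n\Lambda},
\]
independently of $x$. Choose $s$ by $st=(1+\gamma)L(n\Lambda)^{-1}\int u$, so
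that $s\asymp L/(n\eps)$. Then $st$ times the density of $\nu_x$ equals
$b_xu((y-x)/\sigma_x)$. For each real $y$, the function
$c\mapsto c\,\psi(y/c)$ is nonincreasing on $(0,\infty)$. In
Lemma~\ref{lem:blanket} we may therefore replace the density of $b$ by $b_x$
in the first term and by $b_{x'}$ in the second. With
\eqref{eq:identities}, this gives
\[
\int\bigl[\psi(u_x)+\psi(-\eta u_{x'})\bigr]db
\le\frac{(1+\gamma)L}{n\Lambda}\int\bigl[(\eta-1)u-\phi(u)\bigr]
=(\eta-1)st-\frac{(1+\gamma)L}n.
\]
Hence $nJ(s)\ge(1+\gamma)L$, and $W$ is private for large $n$. Let
$\gamma\to0$ slowly.
\end{proof}

\subsection{Every accurate channel pays for a blanket}
Suppose that, along a subsequence, private channels $W$ achieve risk at most
$Vna$ for a constant $V$. Our aim is to show $V\ge G$. We restrict the inputs
to the finite grid $K_n=K\cap a\Z^m$, whose mesh is much smaller than the
noise scale $\sqrt a$.

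\begin{lemma}[Reduction to one message]\label{lem:one-message}
There is a function $f:\cY\to\R^m$ with $\E_x\|f-x\|^2\le(V+1/n)a$ for all
$x\in K_n$.
\end{lemma}
\begin{proof}
Draw the inputs independently from a prior $\pi$ on $K_n$ and reveal the
messages unshuffled. The inputs remain independent under the posterior. The
Bayes risk for their sum is thus $n\inf_f\sum_x\pi_x\E_x\|f-x\|^2$, and it is
at most $Vna$.

The set of vectors in $\R^{K_n}$ that dominate $(\E_x\|f-x\|^2)_x$ for some
$f$ is convex. Suppose it contained no vector with all coordinates below
$(V+1/n)a$. A separating hyperplane would then give a prior whose one-message
Bayes risk is at least $(V+1/n)a$, a contradiction.
\end{proof}

Define the normalized local error
\[
\ell_n(x)=a^{-1}\,\E_x\min\{\|f-x\|^2,\sqrt a\},\qquad x\in K_n.
\]
The next lemma is the main step. Small local error on a cube forces every row
to put mass near that cube, with exactly the density used in
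Proposition~\ref{prop:sum-upper}.

\begin{lemma}[Forced blanket mass]\label{lem:forced}
Fix a closed cube $Q\subset K$, a neighborhood $Q'$ of $Q$, and a number
$v>\limsup_n\max_{Q\cap K_n}\ell_n$. Then
\[
\min_{k\in K_n}W_k(f\in Q')\ge(1-o(1))\,a\,|Q|\,v^{-m/2}.
\]
\end{lemma}
\begin{proof}
Put $\sigma=\sqrt{av}$. For $x\in Q\cap K_n$ define functions of the message
by
\[
g_x^+=\exp\bigl\{u((f-x)/\sigma)\bigr\},\qquad
g_x^-=\exp\bigl\{-\eta u((f-x)/\sigma)\bigr\}.
\]
They are $1+O(\eps)$, and they equal $1$ unless $\|f-x\|\le\varrho\sigma$.
For large $n$ we have $\varrho^2\sigma^2\le\sqrt a$. So \eqref{eq:parabola}
gives, for some fixed $c>0$,
\begin{equation}\label{eq:signal}
\E_xg_x^+-\eta\E_xg_x^-\ge\mu\bigl(1-\ell_n(x)/v\bigr)\ge c\eps.
\end{equation}

A privacy test needs two different inputs, and their error distributions may
be unrelated. We pair them by sorting. Let $N=\lceil a^{-3/4}\rceil$ and
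split $Q\cap K_n$ into residue classes modulo $Na\Z^m$. Points in one class
are at least $a^{1/4}$ apart, and the smallest class size tends to infinity.
Order each class so that $\E_xg_x^-$ is nondecreasing. If $x'$ immediately
precedes $x$, then \eqref{eq:signal} implies
\[
\E_xg_x^+-\eta\E_{x'}g_{x'}^-\ge c\eps.
\]

For such a pair let $g=g_x^++g_{x'}^--1$. The balls of radius
$\varrho\sigma=O(\sqrt a)$ about $x$ and $x'$ are disjoint. Thus $g\ge0$ and
$h(g)=h(g_x^+)+h(g_{x'}^-)$. By Lemma~\ref{lem:one-message} and Markov's
inequality, under either input the probability that $f$ falls in the other
input's ball is $O(\sqrt a)$. Consequently
$\E_xg-\eta\E_{x'}g\ge c\eps-o(\eps)$. Corollary~\ref{cor:test} gives,
uniformly in the pair and in $k$,
\[
n\,\E_k\bigl[h(g_x^+)+h(g_{x'}^-)\bigr]\ge(1-o(1))L.
\]

Sum over all consecutive pairs in all classes. There are
$(1+o(1))|Q|a^{-m}$ pairs, and each point occurs at most once in each role.
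Therefore
\begin{equation}\label{eq:summed}
n\,\E_k\sum_{x\in Q\cap K_n}\chi\bigl((f-x)/\sigma\bigr)
\ge(1-o(1))\,L\,|Q|\,a^{-m}.
\end{equation}
For large $n$ the sum vanishes unless $f\in Q'$. Extended over the whole
lattice, it is $(\sigma/a)^m$ times a Riemann sum for $\int\chi$ with mesh
$a/\sigma\to0$. By Lemma~\ref{lem:kernel}, the functions $\chi/\eps^2$ are
equicontinuous with uniformly bounded support. The sum is thus at most
$(1+o(1))\Lambda(\sigma/a)^m$, whatever the value of $f$. Now
\eqref{eq:summed} and \eqref{eq:a} give
\[
W_k(f\in Q')\ge(1-o(1))\frac{L|Q|}{n\Lambda\sigma^m}
=(1-o(1))\,a\,|Q|\,v^{-m/2}.\qedhere
\]
\end{proof}

\begin{theorem}[Matching lower bound]\label{thm:sum-lower}
We have $\fR(K)\ge(G-o(1))\,na$.
\end{theorem}
\begin{proof}
We show $V\ge G$ in the setting above. Since $K$ is the closure of its
interior, each of its points is a limit of grid points. Define
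\[
w(y)=\lim_{r\downarrow0}\ \limsup_n\
\max\{\ell_n(x):x\in K_n,\ \|x-y\|<r\},\qquad y\in K.
\]
This function is upper semicontinuous and takes values in $[0,V]$. By
compactness, Lemma~\ref{lem:forced} applies to a closed cube $Q\subset K$
whenever $v>\max_Qw$.

Fix $k\in K$. Along a further subsequence there are $k_n\in K_n$ with
$k_n\to k$ and $\ell_n(k_n)\to w(k)$. Lemma~\ref{lem:one-message} gives
\[
V+\frac1n\ge\ell_n(k_n)+a^{-1}\,\E_{k_n}\bigl(\|f-k_n\|^2-\sqrt a\bigr)_+.
\]
Take finitely many disjoint closed cubes $Q_j\subset K$, disjoint
neighborhoods $Q_j'$, and numbers $v_j>\max_{Q_j}w$. Applying
Lemma~\ref{lem:forced} to each cube and letting $n\to\infty$ gives
\[
V\ge w(k)+\sum_j\dist(k,Q_j')^2\,|Q_j|\,v_j^{-m/2}.
\]
Shrink $Q_j'$ to $Q_j$ and let $v_j\downarrow\max_{Q_j}w$, with the
convention $0\cdot\infty=0$. By shrinking the cubes slightly and passing to
the limit, the resulting inequality also holds for all dyadic cubes of one
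generation that lie in $K$. As the generation increases, upper
semicontinuity and Fatou's lemma give
\[
V\ge w(k)+\int_K\|y-k\|^2w(y)^{-m/2}\,dy,
\]
since the boundary of $K$ has measure zero. The function $w$ does not depend
on $k$, so it is a profile of value at most $V$ in \eqref{eq:G}.
\end{proof}

\section{Scope and further questions}

Theorems~\ref{thm:A} and~\ref{thm:B} hold along every admissible sequence, so
they are uniform statements. For instance, given $K$, $\bar\eps$, and
$\gamma>0$, the formula in Theorem~\ref{thm:B} has relative error at most
$\gamma$ once both ratios in \eqref{eq:regime} exceed a constant. We have not
estimated that constant. The limit $\delta\to0$ matters: already for binary
inputs, the optimum at fixed $\delta$ need not be randomized response
\cite{shvets-binary}.

The sharp constant for frequency estimation is not determined here when $d$
is of order $n\eps/L$ or larger. Theorem~\ref{thm:failure} shows that other
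channels are eventually needed at fixed $\eps$, but does not classify them.
The regime of bounded $n\eps^2/L$ and summation in growing dimension also lie
outside our results. So do protocols with shared randomness, user-specific
channels, or several messages per user.

\appendix
\section{A van Trees inequality for empirical counts}\label{app:van-trees}

The following lemma applies the van Trees argument \cite{gill-levit} to the
posterior mean of the counts. Its constants do not depend on $d$.

\begin{lemma}\label{lem:van-trees}
For a channel on $[d]$, let $\tau$ and $B$ be as in \eqref{eq:tau}. For
$r>0$ put
\[
\Pi=e^{6r}n(1-1/d)\tau^2+10d/r^2.
\]
Every estimator of the count vector $N=\sum_le_{x_l}$ has worst-case risk at
least $e^{-2r}nB+e^{-4r}n^2B^2/\Pi$. In the i.i.d.\ model, every estimator of
$\theta$ has worst-case risk at least $e^{-4r}(1-1/d)^2/\Pi$.
\end{lemma}
\begin{proof}
Let $z_1,\ldots,z_d$ be independent with density
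$\frac{15}{16r}(1-z^2/r^2)^2$ on $[-r,r]$. This density has Fisher
information $10/r^2$. Put $\theta_i=e^{z_i}/\sum_je^{z_j}$, so that
$e^{-2r}\le d\theta_i\le e^{2r}$, and draw the inputs i.i.d.\ from $\theta$.
Shuffling does not change the joint law of $(z,N,Y_1,\ldots,Y_n)$, so we may
ignore it.

Let $w_i=dW_i/d\bar W$ and $q=\sum_i\theta_iw_i\ge e^{-2r}$. The posterior
given $z$ and one message is $\tilde p_i=\theta_iw_i/q$. Its Bayes risk is
\[
B(z):=\E[1-\|\tilde p\|^2\mid z]
=\inf_f\sum_i\theta_i\E_i\|f-e_i\|^2\ge e^{-2r}B.
\]
Since $q$ is the $\theta$-mean of the $w_i$, it minimizes
$c\mapsto\sum_i\theta_i(w_i-c)^2$ pointwise. Hence
\begin{align*}
\E[\|\tilde p-\theta\|^2\mid z]
&=\sum_i\theta_i^2\int\frac{(w_i-q)^2}q\,d\bar W\\
&\le\frac{e^{4r}}d\sum_i\theta_i\int(w_i-1)^2\,d\bar W
\le e^{6r}\Bigl(1-\frac1d\Bigr)\tau^2.
\end{align*}
The joint score in $z$ is the prior score plus
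$\sum_l(\tilde p(Y_l)-\theta)$. Call it $\Psi$. The summands have conditional
mean zero given $z$, so $\E\|\Psi\|^2\le\Pi$.

Let $\bar N=\E[N\mid z,Y]=\sum_l\tilde p(Y_l)$, and let $\widehat N$ be an
estimator of finite risk. We have
$\partial\tilde p_i/\partial z_i=\tilde p_i(1-\tilde p_i)$. The prior
vanishes on the boundary of the cube, and the likelihood is smooth with
bounded derivatives. Integration by parts therefore gives
\[
\E\langle\widehat N-\bar N,\Psi\rangle
=\E\sum_i\frac{\partial\bar N_i}{\partial z_i}=n\,\E B(z).
\]
The inputs are conditionally independent given $(z,Y)$, so
$\E\|N-\bar N\|^2=n\E B(z)$. By orthogonality and the Cauchy--Schwarz
inequality,
\[
\E\|\widehat N-N\|^2=\E\|N-\bar N\|^2+\E\|\widehat N-\bar N\|^2
\ge n\,\E B(z)+\frac{(n\,\E B(z))^2}\Pi.
\]
This proves the first bound. For the second, the same integration by parts
gives
\[
\E\langle\widehat\theta-\theta,\Psi\rangle=\E(1-\|\theta\|^2)
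=\E\min_f\sum_i\theta_i\|f-e_i\|^2\ge e^{-2r}(1-1/d),
\]
where $f$ now ranges over constant vectors. Apply Cauchy--Schwarz again.
\end{proof}

\section{Evaluation of the constants}\label{app:constants}

At $\eps=0$ the rescaled kernel in Lemma~\ref{lem:kernel} is
$U=\frac{\mu'}2(\varrho^2-\|z\|^2)_+$, the Epanechnikov kernel
\cite{epanechnikov}. Its normalized second moment is $m\varrho^2/(m+4)$.
Hence $\varrho^2=1+4/m$ and $\mu'=m/4$. If $\omega_m$ is the volume of the
unit ball, then
\[
\lim_{\eps\to0}\frac{\Lambda_m(\eps)}{\eps^2}=\int U^2
=\omega_m\Bigl(1+\frac4m\Bigr)^{m/2}\frac{m+4}{8(m+2)}.
\]
For $m=1$ this is $5\sqrt5/12$.

Now let $K=[0,1]$ and write $F_w(x)=\int_0^1(y-x)^2w(y)^{-1/2}dy$. The
functional in \eqref{eq:G} is convex in $w$, so we may take $w$ symmetric
about $1/2$. If $w+F_w\le V$, then the iterates of $w\mapsto V-F_w$ increase,
remain symmetric, and satisfy the same inequality. They converge to a
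solution of $w+F_w=V$.

Such a solution has the form $w(x)=M(R^2-(x-1/2)^2)$, where
$M=\int_0^1w^{-1/2}$ and $R\ge1/2$. Write $R=1/(2\sin\vartheta)$ with
$0<\vartheta\le\pi/2$. Integration gives
\[
M=(2\vartheta)^{2/3},\qquad
F_w(1/2)=MR^2\,\frac{\vartheta-\sin\vartheta\cos\vartheta}{2\vartheta}.
\]
Conversely, each such $\vartheta$ gives a solution, with
$V=MR^2+F_w(1/2)$. Therefore
\[
G([0,1])=\min_{0<\vartheta\le\pi/2}
\frac{3\vartheta-\sin\vartheta\cos\vartheta}
{4(2\vartheta)^{1/3}\sin^2\vartheta}.
\]
Numerically, the minimum is about $0.6995$, near $\vartheta=1.15$. The best
constant profile gives $3\cdot6^{-2/3}\approx0.909$, so the variable
bandwidth is needed. The constant in \eqref{eq:real} is
$c_0=G([0,1])\,(12/(5\sqrt5))^{2/3}$. No proof depends on these decimal
values.

\end{document}
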